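\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\overline{v}}
\newcommand{\bb}{\overline{b}}
\newcommand{\FPA}{\mathrm{FPA}}
\newcommand{\SPA}{\mathrm{SPA}}

\begin{document}
\title{\Large First Price or Second Price with Many Asymmetric Buyers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When buyers are asymmetric, the first-price and second-price auctions are not revenue equivalent, and the question of which one earns more goes back to Vickrey. The main answers, due to Maskin and Riley and to Kirkegaard, concern two buyers and certain markets with two types of buyer.

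We prove a ranking for any number of buyers and any number of types. Suppose the distribution functions are log-concave and each pair of buyers satisfies Kirkegaard's two-buyer condition, under which the stronger buyer has the flatter and more dispersed distribution. Then at every reserve price, every equilibrium of the first-price auction earns at least as much as the second-price auction. It earns strictly more whenever the asymmetry matters. The result covers arbitrary truncations of a log-concave distribution function, and in particular uniform distributions on arbitrary intervals $[0,c_i]$.

Tang and Zeng showed that the Myerson auction turns into the first-price auction when buyers can fake their priors, and left its comparison with the second-price auction open for asymmetric buyers. For our class, the manipulated Myerson auction earns more.
\end{abstract}
\newpage

\section{Introduction}

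The Myerson auction \cite{myerson} needs the buyers' value distributions, and a seller typically learns these from the buyers' own bids. Tang and Zeng \cite{tz} let each buyer commit to a fake distribution and proved that the resulting game is the first-price auction in disguise. With identical buyers it therefore earns exactly the second-price revenue, and the seller gains nothing from using priors. However, an important use of priors is to discriminate between unequal buyers. Tang and Zeng left this case open, because first-price equilibria with unequal buyers can rarely be written down.

Their question is thus a classical one: which of the two standard auctions earns more when buyers are asymmetric? Either can \cite{vickrey,mr}, so the goal is a ranking under natural conditions. Such conditions are known for two buyers \cite{mr,k12}. This paper gives a ranking for any number.

\subsection{The model}

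One item is sold to $n$ risk-neutral buyers with independent private values. The buyers are ordered by strength, and buyer $1$ is the strongest. ``Stronger'' has the meaning it has in Kirkegaard's two-buyer theorem \cite{k12}. The stronger buyer dominates in reverse hazard rate, and his density is lower in a sense made precise in Section 2. Any two buyers may have different distributions.

\begin{example}
Three buyers have values uniform on $[0,3]$, $[0,2]$ and $[0,1]$. The second-price auction earns $8/9$. In the first-price auction, weaker buyers shade their bids less and sometimes outbid buyers with higher values. A moderate bias of this kind raises revenue, as in the Myerson auction, but an excessive bias lowers it. Our theorem shows that the first-price revenue exceeds $8/9$. The same comparison holds for any number of intervals $[0,c_i]$ that are not all equal.
\end{example}

\subsection{Our contributions}

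\noindent{\bf Theorem 1.} Let any number of buyers be ordered by strength and have log-concave distribution functions. At every reserve price, every Bayes Nash equilibrium of the first-price auction earns at least the revenue of the second-price auction with that reserve. The inequality is strict if two buyers who can compete for the item have different distributions over the relevant values.

\medskip
The precise statement is Theorem \ref{main}. It allows mixed strategies, overbidding, any tie-breaking rule, and different supports. Since it holds at each reserve, it also holds when each auction uses its best reserve. It extends the shift and stretch rankings of Maskin and Riley, in the forms listed in Example \ref{families}, to any number of distinct shifts or stretches.

\medskip
\noindent{\bf Theorem 2.} For the same buyers, the Myerson auction earns at least the second-price revenue in every equilibrium of the game of fake distributions. If the supports share their lower endpoint and the distributions are not all equal, it earns strictly more.

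\medskip
Manipulation therefore removes the whole benefit of priors when buyers are identical, but only part of it when they are ordered by strength.

The two-buyer proof shows that the seller gains conditional on each value of the weak buyer. With more buyers there is an additional loss, because a weak buyer can outbid \emph{two} buyers with higher values. Near the top of the bid range this loss can exceed the gain. We construct a potential function that pays for the loss with gains collected at lower bids. The proof never solves for the equilibrium.

Some condition beyond reverse hazard rate dominance is necessary even for two buyers \cite{mr}. Log-concavity is the one assumption we add to the two-buyer condition, and we do not know whether it can be removed.

\subsection{Related work}

Vickrey \cite{vickrey} observed that revenue equivalence fails under asymmetry. For two buyers, Maskin and Riley \cite{mr} showed that the first-price auction earns more for certain shifts and stretches of a distribution, and less when probability is moved to the lowest value. Cheng \cite{cheng} ranked the auctions for a family of power distributions with linear equilibria. Gavious and Minchuk \cite{gm} showed that the second-price auction can earn more even near the uniform distribution.

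The closest work is by Kirkegaard \cite{k12,k14}, who unified the earlier positive results for two buyers. We take from him the conditions (R) and (D) below, and the idea of averaging virtual values over the misallocated types. For two buyers he also gives a weaker, integrated form of (D). His method extends to one strong buyer facing identical weak buyers, and to some further two-type markets with a large asymmetry. In \cite{k16} he studies several weak and several strong buyers under less structure. There the first-price auction earns more for some range of reserves, but the ranking can change with the reserve and with the number of buyers. To our knowledge, no ranking for arbitrarily many types was known, even for uniform distributions on intervals $[0,c_i]$.

For existence of first-price equilibria see \cite{athey,mr2}. The structural facts of Section 3 are largely known \cite{lebrun,mr,jl}, and we prove them in the form we need. The function $\varphi_0$ in our potential is the bid-to-value map of the pseudo bidder of Jin and Lu \cite{jl}, who used it to study welfare. Hartline, Hoy and Taggart \cite{hht} compare first-price revenue with optimal revenue up to constant factors. Later work on fake priors includes \cite{chen,deng}.

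\section{The asymmetric auction model}

There are $n\ge2$ buyers. Buyer $i$ draws his value $v_i$ independently from an atomless distribution $F_i$ with bounded support $[\lo_i,\hi_i]\subset\mathbb{R}_+$. The density $f_i$ is continuous and positive on $(\lo_i,\hi_i)$ and zero elsewhere. We call $F_i$ \emph{log-concave} if $\ln F_i$ is concave on $(\lo_i,\infty)$. This is weaker than log-concavity of the density.

\begin{definition}[Ordered buyers]
The buyers are ordered by strength if, for all $i<j$:
\begin{itemize}
\item[(R)] $F_i(v)/F_j(v)$ is nondecreasing on $(\lo_j,\infty)$;
\item[(D)] $f_i(y)\le f_j(v)$ whenever $\lo_j<v<\hi_j$, $y\ge v$ and $F_i(y)\le F_j(v)$.
\end{itemize}
\end{definition}

Condition (R) implies $F_i\le F_j$, $\lo_i\ge\lo_j$ and $\hi_i\ge\hi_j$. Both conditions hold when $F_i=F_j$. From now on the buyers are ordered by strength.

\begin{example}\label{families}
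The following families are log-concave and ordered by strength.
\begin{enumerate}
\item \emph{Stretches:} $F_i=\min\{F/F(c_i),1\}$, where $F$ is log-concave and $c_1\ge\dots\ge c_n$.
\item \emph{Shifts:} $F_i(v)=F(v-s_i)$, where $F$ is log-concave and convex on its support, and $s_1\ge\dots\ge s_n$.
\item \emph{Uniform distributions} on $[s_i,s_i+d_i]$, where $s_1\ge\dots\ge s_n$ and $d_1\ge\dots\ge d_n$.
\end{enumerate}
\end{example}

Fix a reserve price $r\ge0$. In the first-price auction each buyer bids or abstains, and abstaining counts as a bid below $r$. The highest bid wins if it is at least $r$, and the winner pays his bid. Ties are broken by an arbitrary rule that depends on the bids. The rule may also leave the item unsold when the highest bid equals $r$.

In a \emph{Bayes Nash equilibrium}, almost every type uses only optimal bids, possibly at random. Fix any equilibrium and let $\FPA(r)$ be its expected revenue. The second-price auction is played truthfully. Writing $v_{(2)}$ for the second-highest value, its revenue is
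\[
\SPA(r)=\E\max\{r,v_{(2)}\}-r\Pr[\max_i v_i<r].
\]

\section{Technical preliminaries}

All missing proofs are in the appendix. Let $B_i$ be the distribution function of buyer $i$'s bid, and put
\[
B=\prod_k B_k,\qquad X_i=\prod_{k\ne i}B_k,\qquad
b_0=\inf\{b\ge r:B(b)>0\},\qquad \bb=\inf\{b\ge r:B(b)=1\}.
\]
For $b\in(b_0,\bb]$ define the inverse bid, the margin and the growth rates
\[
\varphi_i(b)=F_i^{-1}(B_i(b)),\qquad m_i=\varphi_i-b,\qquad \sigma_i=B_i'/B_i,\qquad \sigma=\sum_i\sigma_i ,
\]
where $F_i^{-1}(1)=\hi_i$. Finally, let $\varphi_0=b+1/\sigma$. This is the value of an outsider who would want to bid $b$ against all $n$ buyers.

\begin{lemma}[Bid distributions]\label{structure}
Suppose $\bb>b_0$.
\begin{enumerate}
\item[(a)] Each $B_i$ is continuous on $[b_0,\bb]$. There is $\bb_i\in[b_0,\bb]$ such that $B_i$ increases strictly on $[b_0,\bb_i]$ and $B_i(\bb_i)=1$. At least two buyers have $\bb_i=\bb$. For $b>b_0$, up to a null event, buyer $i$ bids at most $b$ if and only if $v_i\le\varphi_i(b)$.
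\item[(b)] Away from the points $\bb_k$, the functions $B_i,\varphi_i,\sigma$ are continuously differentiable on $(b_0,\bb)$. For $b_0<b<\bb_i$, the bid $b$ is optimal for the value $\varphi_i(b)$, and
\begin{equation}\label{foc}
\sigma-\sigma_i=1/m_i .
\end{equation}
\item[(c)] The function $\varphi_0$ is nondecreasing, and $\varphi_0(b)\ge\hi_i$ for $b>\bb_i$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Weaker buyers bid more]\label{order}
If $\bb=b_0$, then $\hi_2\le b_0$. If $\bb>b_0$, then on $(b_0,\bb)$
\[
\varphi_1\ge\dots\ge\varphi_n,\qquad \sigma_1\ge\dots\ge\sigma_n,\qquad B_1\le\dots\le B_n,
\]
and $\varphi_2(b_0+)=b_0$. In particular $\bb=\bb_1=\bb_2\ge\dots\ge\bb_n$, and $\varphi_j(b_0+)=b_0$ for every $j\ge2$ with $\bb_j>b_0$.
\end{lemma}

Let $P$ be the maximum of $r$ and the highest bid, and define
\[
\mathcal D=\E P-\E\max\{b_0,v_{(2)}\}.
\]
The next lemma shows that it suffices to prove $\mathcal D\ge0$.

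\begin{lemma}\label{reserve}
$\FPA(r)-\SPA(r)\ge\mathcal D+\E\max\{b_0,v_{(2)}\}-\E\max\{r,v_{(2)}\}\ge\mathcal D$. If $\bb=b_0$, then $\mathcal D=0$.
\end{lemma}

\begin{lemma}[Revenue identity]\label{identity}
Suppose $\bb>b_0$, and let $W_{ij}(b,y)=\prod_{k\ne i,j}F_k(\min\{y,\varphi_k(b)\})$. Then
\[
\mathcal D=\sum_{i<j}\int_{b_0}^{\bb_j}\!\int_{\varphi_j}^{\varphi_i}W_{ij}
\Big[1-F_i(y)-(y-\varphi_j)f_i(y)-(1-B_j)\frac{f_i(y)}{f_j(\varphi_j)}\Big]\,dy\,dB_j(b).
\]
\end{lemma}

The bracket is $f_i(y)$ times the change in virtual value when buyer $j$ with value $\varphi_j$ displaces buyer $i$ with value $y$.

\section{Warm-up: One strong buyer}

Fix $j\ge2$ and $b\in(b_0,\bb_j)$. Let $G_k(y)=\min\{F_k(y)/B_k(b),1\}$. This is the distribution of buyer $k$'s value given that he bids at most $b$. Let $Y_k\sim G_k$ be independent, and define
\[
A_j(b)=\int_{\varphi_j}^{\varphi_1}\prod_{1<k<j}G_k(y)\,dy,\qquad
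T_j(b)=\int_{\varphi_j}^{\infty}\Pr[\text{at least two of }Y_1,\dots,Y_{j-1}\text{ exceed }y]\,dy .
\]

\begin{lemma}[Gain and loss]\label{gainloss}
If $\bb>b_0$, then
\[
\mathcal D\ge\sum_{j\ge2}\int_{b_0}^{\bb_j}B\sigma_j\Big[\Big(\frac{B_j}{B_1}-1\Big)A_j-T_j\Big]\,db .
\]
\end{lemma}

The gain $(B_j/B_1-1)A_j$ is nonnegative. The loss $T_j$ is present only when two buyers have larger inverse bids than buyer $j$. This recovers a known result.

\begin{theorem}[Kirkegaard \cite{k12}]
If $F_2=\dots=F_n$, then $\FPA(r)\ge\SPA(r)$.
\end{theorem}

\begin{proof}
Buyers $2,\dots,n$ can be listed in any order, so Lemma \ref{order} gives $\varphi_2=\dots=\varphi_n$. Hence every $T_j$ vanishes. Apply Lemmas \ref{reserve} and \ref{gainloss}.
\end{proof}

In general the integrand is not nonnegative. If $\bb_j=\bb$ and $\hi_2>\hi_j$, then at the top bid the gain is zero and the loss is positive.

\section{Any number of buyers}

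In this section every $F_i$ is log-concave. Log-concavity limits how much probability a buyer can have just below his inverse bid.

\begin{lemma}\label{logconcave}
Let $l\ge2$ and $b\in(b_0,\bb_l)$. Then
\[
(l-1)(1-G_l(y))\le\frac{(\varphi_l-y)^+}{m_l}\quad\text{for all }y\ge b,
\qquad\text{and}\qquad
(l-1)\,m_l\le\frac{B_l}{f_l(\varphi_l)} .
\]
\end{lemma}

Fix $j\ge2$. We use the following functions of $b\in(b_0,\bb_j)$, dropping the index $j$:
\[
v=\varphi_j,\quad m=m_j,\quad \Delta=\varphi_1-v,\quad t=\frac{B_1}{B_j},\quad
\psi=\frac{B_j}{f_j(v)},\quad p=1-G_1(v),\quad \mu=1-\frac{\sigma_1}{\sigma}.
\]
Also let $N=j-1$, $A=A_j$ and $T=T_j$. By (D), $f_1\le f_j(v)$ on $[v,\varphi_1]$. Therefore
\begin{equation}\label{lip}
1-G_1(y)\le\frac{\varphi_1-y}{t\psi}\qquad(v\le y\le\varphi_1).
\end{equation}
When $\Delta>0$, set $\eta=pt\psi/\Delta$. Taking $y=v$ in (\ref{lip}) shows that $0\le\eta\le1$.

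The next two lemmas bound the gain from below and the loss from above.

\begin{lemma}\label{gain}
If $j\ge3$, then $A\ge\frac38\Delta\big(1+\frac1N+\mu\big)$.
\end{lemma}

\begin{lemma}\label{loss}
If $j\ge3$ and $\Delta>0$, then $T\le\frac38\Delta\big[\mu p+\big(\frac1t-1\big)\big(1+\frac1N\big)(1-\eta)\big]$.
\end{lemma}

The term $\frac38\Delta\mu p$ does not vanish at $t=1$, so it has to be paid for at other bids. This is the purpose of the potential
\[
\Phi=\tfrac38\,B\,(v-\varphi_0)\,p\,(1-t).
\]

\begin{lemma}[Potential]\label{potential}
If $j\ge3$, then at all but finitely many $b\in(b_0,\bb_j)$,
\[
B\sigma_j\Big[\Big(\frac1t-1\Big)A-T\Big]\ \ge\ \Phi'+\frac38B\sigma_j\,\mu\Delta\frac{(1-t)^2}{t}.
\]
\end{lemma}

\begin{proof}
Let $w=v-\varphi_0=m-1/\sigma$. The first-order condition (\ref{foc}) gives
\[
\sigma w=\sigma_jm,\qquad \sigma_1-\sigma_j=\frac{\Delta}{mm_1},\qquad (\sigma_1-\sigma_j)w=\sigma_j\mu\Delta .
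\]
In particular $w\ge0$. Since $\varphi_0$ is nondecreasing, $w'\le v'=\psi\sigma_j$. Hence
\[
(Bw)'\le B\sigma_j(m+\psi).
\]

Next, $t'=t(\sigma_1-\sigma_j)$ and $1-p=\frac{F_1(v)}{F_j(v)}\cdot\frac1t$. The first factor is nondecreasing by (R), so $p'\le(1-p)(\sigma_1-\sigma_j)$. It follows that
\[
\big(p(1-t)\big)'\le(\sigma_1-\sigma_j)(1-t-p).
\]
Combining these bounds,
\[
\Phi'\le\tfrac38B\sigma_j\big[(1-t)p(m+\psi)+\mu\Delta(1-t-p)\big].
\]

If $\Delta=0$, then $p=A=T=0$ and we are done. Otherwise, Lemma \ref{logconcave} gives $m\le\psi/N$, so $p(m+\psi)\le(1+\frac1N)\eta\Delta/t$. Using $(1-t)+(1-t)^2/t=1/t-1$, we get
\[
\Phi'+\frac38B\sigma_j\,\mu\Delta\frac{(1-t)^2}{t}
\le\frac38B\sigma_j\Delta\Big[\Big(\frac1t-1\Big)\Big(\Big(1+\frac1N\Big)\eta+\mu\Big)-\mu p\Big].
\]
By Lemmas \ref{gain} and \ref{loss}, the right side is at most $B\sigma_j[(\frac1t-1)A-T]$.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
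Let $n\ge2$ buyers be ordered by strength and have log-concave distribution functions. For every reserve $r\ge0$ and every equilibrium of the first-price auction,
\[
\FPA(r)\ge\SPA(r).
\]
Let $v_*=\max\{r,\lo_2\}$. The inequality is strict if some buyer $j$ has $\hi_j>v_*$ and $F_j$ is not identical to $F_1$ on $(v_*,\infty)$.
\end{theorem}

\begin{proof}
If $\bb=b_0$, the weak inequality is Lemma \ref{reserve}. Suppose $\bb>b_0$, and fix $j\ge3$ with $\bb_j>b_0$.

The potential $\Phi$ is nonnegative. It is continuously differentiable except at finitely many points, namely the $\bb_k$ and the solution of $\varphi_j(b)=\lo_1$, if there is one. It can only jump downward, because $\varphi_0$ can only jump upward. Also $\Phi(b_0+)=0$, because $0\le v-\varphi_0\le m_j$ and $m_j(b_0+)=0$. Hence, for almost all $b'<b''$ in $(b_0,\bb_j)$,
\[
\int_{b'}^{b''}\Phi'\,db\ge\Phi(b'')-\Phi(b')\ge-\Phi(b'),
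\]
and the last expression tends to $0$ as $b'\downarrow b_0$.

We may therefore integrate Lemma \ref{potential} and discard the potential. For $j=2$ we have $A=\Delta$ and $T=0$, so the inequality of that lemma holds with $\Phi'$ replaced by $0$. Lemma \ref{gainloss} now yields
\begin{equation}\label{quant}
\mathcal D\ \ge\ \frac38\sum_{j\ge2}\int_{b_0}^{\bb_j}B\sigma_j\Big(1-\frac{\sigma_1}{\sigma}\Big)(\varphi_1-\varphi_j)\frac{(B_j-B_1)^2}{B_1B_j}\,db\ \ge\ 0 .
\end{equation}
Lemma \ref{reserve} gives the ranking. Strictness is proved in Appendix D.
\end{proof}

\section{The Myerson auction}

In the model of Tang and Zeng \cite{tz}, each buyer commits to a fake distribution and then bids as if it were his own. The seller runs the Myerson auction for the fake distributions. The buyers' choices of distributions form the \emph{induced game}.

Their Theorem 1.2 states that the induced game is strategically equivalent to the first-price auction without a reserve. A fake distribution corresponds to the monotone strategy that bids, at each quantile, its ironed virtual value at that quantile. Only positive bids can win. Corresponding profiles have the same allocation and the same expected payments.

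\begin{theorem}
Let the true distributions be log-concave and ordered by strength. In every Nash equilibrium of the induced game, the Myerson auction earns at least $\SPA(0)$. It earns strictly more under the strictness condition of Theorem \ref{main} with $r=0$. This condition holds, in particular, when $\lo_1=\dots=\lo_n$ and the distributions are not all equal.
\end{theorem}

\begin{proof}
Rearranging a bidding strategy into a monotone one leaves the expected payment unchanged and does not lower the expected value won. So a profile with no profitable monotone deviation has no profitable deviation. An equilibrium of the induced game thus corresponds to a first-price equilibrium with $r=0$ and the same revenue. Apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{athey} S. Athey. Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. \emph{Econometrica} 69, 2001.
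\bibitem{chen} Z. Chen, M. Yang, C. Wang, J. Li, Z. Cai, Y. Ren, Z. Zhu and X. Deng. Budget-constrained auctions with unassured priors: strategic equivalence and structural properties. arXiv:2203.16816.
\bibitem{cheng} H. Cheng. Ranking sealed high-bid and open asymmetric auctions. \emph{Journal of Mathematical Economics} 42, 2006.
\bibitem{deng} X. Deng, Y. Guan, N. Li, Z. Wang and J. Zhang. Ex-ante truthful distribution-reporting mechanisms. arXiv:2507.04030.
\bibitem{gm} A. Gavious and Y. Minchuk. Ranking asymmetric auctions. \emph{International Journal of Game Theory} 43, 2014.
\bibitem{grunbaum} B. Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific Journal of Mathematics} 10, 1960.
\bibitem{hht} J. Hartline, D. Hoy and S. Taggart. Price of anarchy for auction revenue. \emph{ACM EC}, 2014.
\bibitem{jl} Y. Jin and P. Lu. First price auction is $1-1/e^2$ efficient. \emph{Journal of the ACM} 70, 2023.
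\bibitem{k12} R. Kirkegaard. A mechanism design approach to ranking asymmetric auctions. \emph{Econometrica} 80:2349--2364, 2012.
\bibitem{k14} R. Kirkegaard. Ranking asymmetric auctions: filling the gap between a distributional shift and stretch. \emph{Games and Economic Behavior} 85:60--69, 2014.
\bibitem{k16} R. Kirkegaard. Ranking asymmetric auctions with several bidders. Working paper, 2016.
\bibitem{lebrun} B. Lebrun. First price auctions in the asymmetric $N$ bidder case. \emph{International Economic Review} 40:125--142, 1999.
\bibitem{mr} E. Maskin and J. Riley. Asymmetric auctions. \emph{Review of Economic Studies} 67:413--438, 2000.
\bibitem{mr2} E. Maskin and J. Riley. Equilibrium in sealed high bid auctions. \emph{Review of Economic Studies} 67, 2000.
\bibitem{myerson} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.
\bibitem{tz} P. Tang and Y. Zeng. How to manipulate truthful prior-dependent mechanisms? arXiv:1606.02409, 2016.
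\bibitem{vickrey} W. Vickrey. Counterspeculation, auctions, and competitive sealed tenders. \emph{Journal of Finance} 16, 1961.
\end{thebibliography}

\clearpage
\appendix
\section*{APPENDIX}

\section{Missing proofs from section 2}

\begin{proof}[Proof of Example \ref{families}]
Log-concavity is immediate in all three cases. Let $i<j$, and let $v,y$ be as in (D).

For stretches, $F_i/F_j$ is constant up to $c_j$ and nondecreasing afterwards. The function $h=f/F$ is nonincreasing, so $f_i(y)=h(y)F_i(y)\le h(v)F_j(v)=f_j(v)$.

For shifts, (R) follows from log-concavity. The inequality $F_i(y)\le F_j(v)$ means $y-s_i\le v-s_j$, and then convexity gives (D).

For uniform distributions, $(v-s_i)/(v-s_j)$ is nondecreasing, which gives (R), and $1/d_i\le1/d_j$ gives (D).
\end{proof}

\section{Missing proofs from section 3}

We start with two observations that hold in every equilibrium.

\emph{Utilities.} Define $U_i(v)=\sup_{b\ge b_0}(v-b)^+X_i(b)$. This function is convex and continuous, zero for $v\le b_0$, and positive for $v>b_0$. By bidding just above $b$, type $v$ can approach $(v-b)X_i(b)$, so his utility is at least $U_i(v)$. A bid $b\in[r,b_0)$ can win only if $X_i(b)>0$, which forces $B_i(b)=0$. Thus, almost surely, a submitted bid below $b_0$ cannot win. Almost every type therefore has utility exactly $U_i(v)$.

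\emph{Ties.} Suppose $b\ge b_0$ and $B(b)>0$. It cannot be that each of two buyers, with positive probability, bids $b$ while having a value above $b$. One of them would lose a tie with positive probability, and he would gain by bidding slightly more.

\begin{proof}[Proof of Lemma \ref{structure}]
\emph{Step 1: monotonicity.} Suppose type $v$ optimally bids $b'>b_0$. This bid wins with positive probability. Every lower bid wins with strictly smaller probability, since otherwise it would be better. So all higher types strictly prefer $b'$ to every lower bid. This proves the last claim of (a).

Moreover, if $b'\ge b_1>b_0$, then $v\ge b'$, and hence
\begin{equation}\label{margin}
v-b'\ge U_i(v)\ge U_i(b_1)>0 .
\end{equation}

\emph{Step 2: no atoms above $b_0$.} Suppose buyer $i$ has an atom at $b>b_0$. By (\ref{margin}) and the observation on ties, no other buyer has one there. For $k\ne i$, the function $X_k$ jumps at $b$. By (\ref{margin}), for small $\epsilon$, buyer $k$ prefers a bid just above $b$ to any bid in $(b-\epsilon,b)$. So $X_i$ is constant on $(b-\epsilon,b]$, and buyer $i$ gains by lowering his bid. This is a contradiction. Hence $B_i$ and $\varphi_i$ are continuous on $(b_0,\bb]$, and $B_i$ is right-continuous at $b_0$.

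Let $S_i$ be the part of the support of buyer $i$'s bid that lies in $(b_0,\bb]$. By Step 1 and continuity, each $b\in S_i$ is optimal for the value $\varphi_i(b)$:
\begin{equation}\label{br}
(\varphi_i(b)-s)X_i(s)\le m_i(b)X_i(b)=U_i(\varphi_i(b))\qquad\text{for all }s\ge b_0 .
\end{equation}

\emph{Step 3: each $b\in(b_0,\bb]$ lies in at least two of the sets $S_i$.} Otherwise some $X_k$ is constant near $b$. Then buyer $k$ does not bid near $b$ either, so $B$ is constant near $b$ and $b<\bb$. The right endpoint of the maximal interval on which $B$ is constant lies in some $S_i$. It violates (\ref{br}), since bidding $b$ is cheaper and wins as often.

Given $k$ and $b$, choose $i\ne k$ with $b\in S_i$. For $s$ slightly above $b$, (\ref{br}) gives
\[
\frac{B_k(s)}{B_k(b)}\le\frac{X_i(s)}{X_i(b)}\le\frac1{1-(s-b)/m_i(b)} .
\]
Together with (\ref{margin}), this shows that $B_k$ is locally Lipschitz on $(b_0,\bb]$.

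\emph{Step 4: $1/B$ is strictly convex on $(b_0,\bb)$.} If not, an affine function touches $1/B$ from above near some interior point $b$. Let $K=\{i:b\in S_i\}$ and $k=|K|\ge2$. For $i\in K$ put $\gamma_i=1/m_i(b)$, and let $\gamma=\sum_{K}\gamma_i/(k-1)$.

Near $b$, the product $\prod_K X_i$ is a constant multiple of $B^{k-1}$. Multiplying (\ref{br}) over $K$ gives, for $s$ near $b$,
\[
\frac{B(b)}{B(s)}\ge g(s):=\prod_{i\in K}\big(1-\gamma_i(s-b)\big)^{1/(k-1)},
\]
with equality at $s=b$. So $B(b)/B(s)$ is squeezed between $g$ and an affine function. It follows that $B$ is differentiable at $b$, that $B'(b)/B(b)=\gamma$, and that $g''(b)\le0$.

For $s<b$ and $i\in K$ we have $B(s)/B(b)\le X_i(s)/X_i(b)\le1/(1+\gamma_i(b-s))$. Hence $\gamma\ge\gamma_i$. Since $\sum_K(\gamma-\gamma_i)=\gamma>0$, we obtain
\[
g''(b)=\frac1{k-1}\sum_{i\in K}\gamma_i(\gamma-\gamma_i)>0,
\]
a contradiction.

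\emph{Step 5: no gaps.} Suppose $(s,s')$ is a maximal interval in $(b_0,\bb]$ that is disjoint from $S_i$ and has $s'\in S_i$. Let $v=\varphi_i(s')$. We claim that $U_i(v)=(v-s)X_i(s)$. If $s>b_0$, this is (\ref{br}), because $s\in S_i$ and $\varphi_i(s)=v$. If $s=b_0$, almost all types $v'\in(\lo_i,v)$ bid at most $b_0$. They have $U_i(v')=(v'-b_0)^+X_i(b_0)$, and the claim follows by continuity.

So $1/X_i(b)$ lies weakly above the line $(v-b)/U_i(v)$ on $[s,s']$ and meets it at both ends. On this interval $1/X_i$ is a constant multiple of $1/B$, which contradicts Step 4. Hence $S_i=(b_0,\bb_i]$ for some $\bb_i$, and (a) is proved.

\emph{Step 6: first-order conditions.} By (\ref{br}), $(\ln X_i)'=1/m_i$ almost everywhere on $(b_0,\bb_i)$. The right side is continuous and $\ln X_i$ is locally Lipschitz, so the equation holds everywhere on this interval.

Between consecutive points $\bb_i$ the set $K$ is fixed, and $\ln B$ differs from $\sum_K\ln X_i/(k-1)$ by a constant. So $B$, the $B_i$ and the $\varphi_i$ are continuously differentiable there. So is $\sigma=\sum_K m_i^{-1}/(k-1)$. This proves (b).

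The tangent to $1/B$ at $b$ meets the horizontal axis at $\varphi_0(b)$. As $1/B$ is positive, decreasing and convex, $\varphi_0$ is nondecreasing.

Finally, as in Step 5, $U_i(\hi_i)=(\hi_i-\bb_i)^+B(\bb_i)$, and $X_i=B$ on $[\bb_i,\bb]$. The derivative of $(\hi_i-s)B(s)$ is $B\sigma(\hi_i-\varphi_0(s))$. If $\hi_i>\varphi_0(b)$ for some $b>\bb_i$, this derivative is positive on $(\bb_i,b)$. Bidding $b$ would then give more than $U_i(\hi_i)$, which is impossible. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{order}]
Suppose $\bb=b_0$. The winner almost surely pays $b_0$, and a type $v>b_0$ has utility $v-b_0$. Such a type must win with probability one. This is possible for at most one buyer, so $\hi_2\le b_0$.

Now let $\bb>b_0$. By Lemma \ref{structure}(b) and (c), every buyer satisfies
\[
\max\{\varphi_i,\varphi_0\}=b+\frac1{\sigma-\sigma_i}.
\]
Hence $\varphi_i\le\varphi_j$ implies $\sigma_i\le\sigma_j$, for any two buyers.

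Suppose $i<j$ and $\varphi_i(b)<\varphi_j(b)$. Since $\varphi_i(\bb)=\hi_i\ge\hi_j=\varphi_j(\bb)$, there is a first $s>b$ at which the two functions take a common value $y$. On $(b,s)$ we have $\sigma_i\le\sigma_j$. Integrating and then using (R),
\[
\frac{F_i(\varphi_i(b))}{F_i(y)}\ge\frac{F_j(\varphi_j(b))}{F_j(y)}\ge\frac{F_i(\varphi_j(b))}{F_i(y)} .
\]
This contradicts $\lo_i<\varphi_i(b)<\varphi_j(b)\le y\le\hi_i$. So $\varphi_i\ge\varphi_j$ and $\sigma_i\ge\sigma_j$. The ratio $B_i/B_j$ is nondecreasing and equals $1$ at $\bb$, so $B_i\le B_j$.

Since $m_2>0$, we have $\varphi_2(b_0+)\ge b_0$. Suppose the inequality is strict. Then $\sigma\le1/m_1+1/m_2$ is bounded near $b_0$, so $B(b_0)>0$. For $i=1,2$, the types just below $\varphi_i(b_0+)$ have positive utility and bid at most $b_0$. They must bid exactly $b_0$, contrary to the observation on ties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reserve}]
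We have $\FPA(r)=\E P-r\Pr[\text{unsold}]$. Suppose that, with positive probability, the item is unsold while some $v_i>r$. Then some types $v_i>r$ bid at most $r$ and win with probability less than $X_i(r)$. They would gain by bidding just above $r$. Hence $\Pr[\text{unsold}]\le\Pr[\max_iv_i\le r]$. This gives the first inequality, and $b_0\ge r$ gives the second.

If $\bb=b_0$, then $P=b_0$ almost surely and $v_{(2)}\le b_0$ by Lemma \ref{order}. So $\mathcal D=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{identity}]
For $v\in(b_0,\hi_i)$, let $\beta_i(v)=\inf\{b>b_0:\varphi_i(b)\ge v\}$ and $x_i(v)=X_i(\beta_i(v))$. The bid $\beta_i(v)$ attains the supremum defining $U_i(v)$. For $v>\varphi_i(b_0+)$ this is (\ref{br}). Otherwise $i=1$ and $\beta_1(v)=b_0$. Letting $b\downarrow b_0$ in (\ref{br}) shows that $b_0$ attains the supremum for $\varphi_1(b_0+)$, and hence for all lower values above $b_0$.

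By the envelope formula,
\begin{equation}\label{env}
U_i(v)=\int_{b_0}^{v}x_i(y)\,dy .
\end{equation}
Put $J_i(v)=(v-b_0)f_i(v)-(1-F_i(v))$. Since $(\beta_i(v)-b_0)x_i(v)=(v-b_0)x_i(v)-U_i(v)$, Fubini's theorem gives
\[
\E P-b_0=\sum_i\int_{b_0}^{\hi_i}(\beta_i-b_0)\,x_if_i\,dv=\sum_i\int_{b_0}^{\hi_i}x_iJ_i\,dv .
\]
Let $x_i^S=\prod_{k\ne i}F_k$. The function $J_i$ is the derivative of $-(v-b_0)(1-F_i(v))$, so integration by parts gives
\[
\sum_i\int_{b_0}^{\hi_i}x_i^SJ_i\,dv=\sum_i\int_{b_0}^{\hi_i}(v-b_0)(1-F_i)\,dx_i^S=\E(v_{(2)}-b_0)^+ .
\]
Hence $\mathcal D=\sum_i\int(x_i-x_i^S)J_i\,dv$.

Write $x_i-x_i^S=x_i^+-x_i^-$. Here $x_i^+(v)$ is the probability that all rivals bid at most $\beta_i(v)$ while one of them has a value above $v$. Likewise, $x_i^-(v)$ is the probability that all rivals have values at most $v$ while one of them bids above $\beta_i(v)$.

By Lemma \ref{order}, $x_1^+=0$. For $j\ge2$, splitting according to the rival with the highest value gives
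\[
x_j^+(\varphi_j(b))=\sum_{i<j}\int_{\varphi_j(b)}^{\varphi_i(b)}f_i(y)W_{ij}(b,y)\,dy .
\]
Splitting according to the rival with the highest bid gives
\[
x_i^-(y)=\sum_{j>i}\int_{b_0}^{\bb_j}\mathbf 1\{\varphi_j(b)<y<\varphi_i(b)\}\,W_{ij}(b,y)\,dB_j(b).
\]
In $\int x_j^+J_j\,dv$, substitute $v=\varphi_j(b)$, so that $f_j\,dv=dB_j$. We obtain
\[
\mathcal D=\sum_{i<j}\int_{b_0}^{\bb_j}\!\int_{\varphi_j}^{\varphi_i}W_{ij}\Big[f_i(y)\frac{J_j(\varphi_j)}{f_j(\varphi_j)}-J_i(y)\Big]dy\,dB_j .
\]
Expanding $J_i$ and $J_j$ gives the stated formula. All integrals converge absolutely, because $0\le x_i^\pm\le1$ and $J_i$ is integrable.
\end{proof}

\section{Missing proofs from section 4}

\begin{proof}[Proof of Lemma \ref{gainloss}]
In the range of integration of Lemma \ref{identity}, we have $y\ge\varphi_j$ and $F_i(y)\le B_i\le B_j=F_j(\varphi_j)$. So (D) gives $f_i(y)\le f_j(\varphi_j)$, and the bracket is at least
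\[
(B_j-B_i)+(B_i-F_i(y))-(y-\varphi_j)f_i(y).
\]
For $y\ge\varphi_j$ we have $G_k(y)=1$ for all $k\ge j$. Therefore
\[
W_{ij}\,dB_j=\frac{B\sigma_j}{B_i}\prod_{k<j,\,k\ne i}G_k(y)\,db .
\]

Fix $j$ and $b$, and remove the factor $B\sigma_j\,db$. We sum each of the three terms over $i<j$ and integrate over $y$.
\begin{itemize}
\item The first term is nonnegative for every $i$. For $i=1$ it contributes $(B_j/B_1-1)A_j$.
\item The second contributes $\int_{\varphi_j}^\infty\Pr[\text{exactly one of }Y_1,\dots,Y_{j-1}\text{ exceeds }y]\,dy$.
\item The third contributes $-\E(\max_{k<j}Y_k-\varphi_j)^+=-\int_{\varphi_j}^\infty\Pr[\text{at least one exceeds }y]\,dy$.
\end{itemize}
The last two contributions sum to $-T_j$.
\end{proof}

\section{Missing proofs from section 5}

\begin{proof}[Proof of Lemma \ref{logconcave}]
Let $\Gamma=G_l^{\,l-1}$, which is log-concave and has $\Gamma(\varphi_l)=1$. Since $\sigma_k\ge\sigma_l$ for $k<l$, every $s\in(b_0,b)$ satisfies
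\[
\frac{X_l(s)}{X_l(b)}\le\Big(\frac{B_l(s)}{B_l(b)}\Big)^{l-1}=\Gamma(\varphi_l(s)).
\]
By (\ref{env}) and $\varphi_l(b_0+)=b_0$,
\[
m_l=\frac{U_l(\varphi_l)}{X_l(b)}\le\int_{b_0}^{\varphi_l}\Gamma(y)\,dy .
\]

The next step is the one-dimensional argument behind Gr\"unbaum's inequality \cite{grunbaum}. Note that $\lo_l\le b_0<b<\varphi_l$. Let $\lambda=-\ln\Gamma(b)>0$ and $\gamma=(\ln\Gamma)'(b)$. By concavity, $\gamma\ge\lambda/m_l$ and $\Gamma(y)\le\min\{1,e^{-\lambda+\gamma(y-b)}\}$. Integrating this bound over $(-\infty,\varphi_l]$ gives
\[
m_l\le m_l+\frac{1-\lambda}{\gamma}.
\]
Hence $\lambda\le1$. By concavity again, for $y\in[b,\varphi_l]$,
\[
(l-1)(1-G_l(y))\le-\ln\Gamma(y)\le\frac{\varphi_l-y}{m_l}.
\]
This is the first claim. Dividing by $\varphi_l-y$ and letting $y\uparrow\varphi_l$ gives the second.
\end{proof}

For the next two proofs, let $\Delta_l=\varphi_l-v$ and $a_l=\Delta_l/m_l$ for $1\le l\le N$. Thus $\Delta=\Delta_1\ge\dots\ge\Delta_N\ge0$. By (\ref{foc}),
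\[
a_l=1-\frac{m}{m_l}=\frac{\sigma_l-\sigma_j}{\sigma-\sigma_j}.
\]
Consequently,
\begin{equation}\label{shares}
a_1\ge\dots\ge a_N\ge0,\qquad
\sum_{l=1}^Na_l\le1,\qquad
a_1\le1-\mu,\qquad
\sum_{l=2}^Na_l\le\frac{\sigma-\sigma_1-\sigma_j}{\sigma-\sigma_j}\le\mu .
\end{equation}

\begin{proof}[Proof of Lemma \ref{gain}]
Let $Q=\sum_{l=2}^Na_l/(l-1)$. By the union bound and Lemma \ref{logconcave},
\[
A\ge\Delta-\sum_{l=2}^N\int_v^{\varphi_l}\frac{\varphi_l-y}{(l-1)m_l}\,dy
=\Delta-\sum_{l=2}^N\frac{a_l\Delta_l}{2(l-1)}\ge\Delta\Big(1-\frac Q2\Big).
\]
Since $\mu\le1-a_1$, it suffices to show that $1-\frac Q2\ge\frac38(2+\frac1N-a_1)$, that is,
\[
Q-\frac34a_1+\frac3{4N}\le\frac12 .
\]
The left side is affine in $(a_1,\dots,a_N)$. The first two constraints in (\ref{shares}) define a simplex. Its vertices are $0$ and, for $1\le k\le N$, the vector whose first $k$ entries are $1/k$ and whose other entries are $0$.

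At $0$ the left side is $3/(4N)\le3/8$. At the $k$-th vertex it is
\[
\frac1k\sum_{l=1}^{k-1}\frac1l-\frac3{4k}+\frac3{4N}\le\frac1k\sum_{l=1}^{k-1}\frac1l\le\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{loss}]
If $\Delta_2=0$, then $T=0$. So assume $\Delta_2>0$.

We have $G_1\le G_i$ on $[v,\infty)$ for every $i\le N$. Indeed, for $v\le y\le\varphi_i$, (R) gives $F_1(y)/F_1(\varphi_1)\le F_i(y)/F_i(\varphi_1)\le G_i(y)$. Hence, for $y\ge v$, the probability that at least two of $Y_1,\dots,Y_N$ exceed $y$ is at most
\[
\sum_{i<l\le N}(1-G_i)(1-G_l)\le(1-G_1)\sum_{l=2}^N(l-1)(1-G_l)\le(1-G_1)\,\mu\Big(1-\frac{y-v}{\Delta_2}\Big)^+ .
\]
The last step uses Lemma \ref{logconcave}, $\Delta_l\le\Delta_2$ and (\ref{shares}). Integrating over $y$ gives two bounds:
\[
T\le\tfrac12\mu p\Delta_2,\qquad\text{and}\qquad
T\le\mu\Delta I,\quad\text{where }I=\int_0^1\tau\big(1-G_1(\varphi_1-\tau\Delta)\big)\,d\tau .
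\]
We distinguish four cases. In the first three we show the stronger bound $T\le\frac38\mu p\Delta$.

\emph{Case 1: $\Delta_2\le\frac34\Delta$.} The first bound suffices.

\emph{Case 2: $p\le1-1/e$.} Log-concavity gives $G_1(\varphi_1-\tau\Delta)\ge(1-p)^\tau$. The function $1-(1-p)^\tau$ is convex in $p$ and vanishes at $p=0$. Hence
\[
I\le\frac{p}{1-1/e}\int_0^1\tau(1-e^{-\tau})\,d\tau=p\,\frac{4-e}{2(e-1)}\le\frac38p ,
\]
where the last inequality is equivalent to $e\ge19/7$.

In the remaining cases $p>0$, so $\eta>0$. By (\ref{lip}), $1-G_1(\varphi_1-\tau\Delta)\le p\min\{1,\tau/\eta\}$. Therefore
\begin{equation}\label{Ibound}
I\le p\Big(\frac12-\frac{\eta^2}6\Big)\le p\Big(\frac38+\frac{1-\eta}6\Big).
\end{equation}
The second inequality is equivalent to $(\eta-\frac12)^2\ge0$.

\emph{Case 3: $\eta\ge\sqrt3/2$.} The first inequality of (\ref{Ibound}) gives $I\le\frac38p$.

\emph{Case 4: $\Delta_2>\frac34\Delta$, $p>1-1/e$ and $\eta<\sqrt3/2$.} Since $a_l=\Delta_l/(m+\Delta_l)$, the inequality $a_1+a_2\le1$ says that $\Delta\Delta_2\le m^2$. So $\Delta<2m/\sqrt3$, and $\eta\Delta<m$. Using $\psi\ge Nm$ from Lemma \ref{logconcave},
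\[
\frac1t=\frac{p\psi}{\eta\Delta}\ge Np .
\]
The expression $(Np-1)(1+1/N)$ is increasing in $N$, and $N\ge2$. Also $p>1-1/e>27/46$. Hence
\[
\frac38\Big(\frac1t-1\Big)\Big(1+\frac1N\Big)\ge\frac9{16}(2p-1)\ge\frac p6\ge\frac{\mu p}6 .
\]
Together with the second inequality of (\ref{Ibound}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of strictness in Theorem \ref{main}]
Let $j$ be as in the statement, so that $j\ge2$. By Lemma \ref{order}, $b_0\ge v_*$.

Suppose $b_0>v_*$. With positive probability, buyers $2,\dots,n$ all have values below $b_0$. Then $\E\max\{b_0,v_{(2)}\}>\E\max\{r,v_{(2)}\}$, and Lemma \ref{reserve} gives strict inequality.

Suppose $b_0=v_*$. Since $\hi_j>b_0$, Lemma \ref{order} gives $\bb\ge\bb_j>b_0$. We claim that $\varphi_1>\varphi_j$ somewhere in $(b_0,\bb_j)$. Assume instead that $\varphi_1=\varphi_j$ on this whole interval. There are two possibilities.
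\begin{itemize}
\item If $\bb_j=\bb$, then $\sigma_1=\sigma_j$ and so $B_1=B_j$ on $(b_0,\bb]$. Hence $F_1=F_j$ on $(v_*,\infty)$, contrary to the hypothesis.
\item If $\bb_j<\bb$, then for $b>\bb_j$ we have $\varphi_1-\hi_j\ge\varphi_1-\varphi_0=m_1\sigma_1/\sigma\ge m_1/n$. Letting $b\downarrow\bb_j$ contradicts $\varphi_1(\bb_j)=\hi_j$.
\end{itemize}
So $\varphi_1>\varphi_j$ on some open subinterval. There $\sigma_1>\sigma_j$, so $B_1/B_j$ is strictly increasing and hence less than $1$. Moreover $B_j$ is strictly increasing there, and $\sigma_1<\sigma$. The integral in (\ref{quant}) is therefore positive.
\end{proof}

\end{document}
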